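\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\epsilon}
\newcommand{\VC}{\mathrm{VC}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calW}{\mathcal{W}}

\begin{document}
\title[Homogeneous decompositions and $\VC_r$-dimension]{The size of homogeneous decompositions of hypergraphs of bounded $\VC_r$-dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An $r$-cylinder in $V_1\times\dots\times V_k$ is a set defined by conditions on $r$ coordinates at a time. Chernikov and Towsner proved that a $k$-partite $k$-uniform hypergraph of bounded $\VC_r$-dimension decomposes, up to error $\e$, into boundedly many homogeneous $r$-cylinders. For graphs, the number needed is polynomial in $1/\e$. We show that homogeneous covers of polynomial size always exist if and only if $k=r+1$. For every $k\geq r+2$, there are hypergraphs of $\VC_r$-dimension at most $2$ whose homogeneous covers, and hence whose homogeneous partitions, all have size $\e^{-\Omega(\log(1/\e))}$. For $3$-uniform hypergraphs of bounded slicewise VC-dimension we prove a matching upper bound, so the optimal size is $\e^{-\Theta(\log(1/\e))}$ for both covers and partitions. The previous upper bound in this case was exponential.
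\end{abstract}
\maketitle

\section{Introduction}

Szemer\'edi's regularity lemma cuts any graph into boundedly many quasirandom pieces, but the number of pieces may be a tower in $1/\e$ \cite{Gow}. For graphs of bounded VC-dimension, Alon--Fischer--Newman \cite{AFN} and Lov\'asz--Szegedy \cite{LS} showed that polynomially many pieces suffice, and that these can be taken homogeneous, that is, of density near $0$ or $1$. Chernikov--Starchenko \cite{CS} and Fox--Pach--Suk \cite{FPS} extended this to hypergraphs under a strong form of the hypothesis. There is also a hierarchy of weaker hypotheses, originating in work of Shelah \cite{Sh}, with one for each level of hypergraph regularity. This paper asks at which levels the polynomial bound survives.

Throughout, a \emph{$k$-graph} is $k$-partite, and we identify it with a set $E\subseteq V_1\times\dots\times V_k$, where the $V_i$ are finite. We write $\mu$ for the uniform probability measure.

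\begin{definition}
For an $(r+1)$-graph $E$, let $\VC_r(E)$ be the largest $d$ for which the following holds after some permutation of the coordinates. There are $d$-element sets $A_i\subseteq V_i$, $i\in[r]$, such that every subset of $A=A_1\times\dots\times A_r$ has the form $\{a\in A:(a,b)\in E\}$ for some $b\in V_{r+1}$. For a $k$-graph $E$ with $k>r+1$, let $\VC_r(E)$ be the maximum of $\VC_r$ over the $(r+1)$-graphs obtained by fixing $k-r-1$ coordinates.
\end{definition}

The parameter $\VC_1$ is also called the \emph{slicewise VC-dimension}. The pieces corresponding to $\VC_r$-dimension are as follows.

\begin{definition}\label{def:cover}
An \emph{$r$-cylinder} is a set of the form $\{x: x_I\in C_I\text{ for all }I\in\binom{[k]}{r}\}$, where $C_I\subseteq\prod_{i\in I}V_i$. A family $\calC$ of $r$-cylinders is an \emph{$\e$-homogeneous cover} for $E$ if
$$
\mu\Big(\bigcup\calC\Big)\geq 1-\e\qquad\text{and}\qquad \sum_{C\in\calC}\min\{\mu(C\cap E),\mu(C\setminus E)\}\leq\e.
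$$
If moreover $\calC$ partitions $V_1\times\dots\times V_k$, it is an \emph{$\e$-homogeneous partition}.
\end{definition}

A $1$-cylinder is a box, and for $k=3$ a $2$-cylinder is the set of triangles of a tripartite graph. For partitions, Definition \ref{def:cover} agrees, up to a polynomial change in $\e$, with the usual requirement that most tuples lie in parts of density near $0$ or $1$. The following is a form of the main theorem of Chernikov and Towsner \cite{CT}.

\begin{theorem}[Chernikov--Towsner]\label{thm:CT}
For all $1\leq r<k$, $d\geq1$ and $\e>0$, there is $P$ such that every $k$-graph $E$ with $\VC_r(E)\leq d$ has an $\e$-homogeneous partition into at most $P$ many $r$-cylinders.
\end{theorem}

Let $P_{k,r,d}(\e)$ be the least such $P$, and let $N_{k,r,d}(\e)\leq P_{k,r,d}(\e)$ be the corresponding number for covers. The proof in \cite{CT} is infinitary and gives no bounds.

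Quantitative work has concentrated on decompositions built over a partition of the vertices. For $3$-graphs of bounded $\VC_2$-dimension, Terry and Wolf \cite{TW} obtained regular homogeneous decompositions of wowzer size. Terry \cite{T1} then showed that the number of graphs between any two vertex classes can be made polynomial, and asked about the number of vertex classes. Gishboliner, Shapira and Wigderson \cite{GSW2} reduced the latter to a double tower, and a tower is necessary for regular decompositions \cite{T2,GSW2}. For bounded slicewise VC-dimension and $k\geq3$, homogeneous vertex partitions have exponential size in the worst case \cite{T2,GSW1} (see also \cite{ST}). Both lower bounds depend on the decomposition being built over a vertex partition. They leave open the possibility that Theorem \ref{thm:CT} holds with a polynomial bound for all $k$ and $r$.

Our main theorem shows that it does not, and locates the boundary exactly for covers.

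\begin{theorem}\label{thm:main}
Let $1\leq r<k$ and $d\geq2$, and let $\e>0$ be sufficiently small.
\begin{enumerate}
\item If $k=r+1$, then $N_{k,r,d}(\e)\leq \e^{-O_{r,d}(1)}$.
\item If $k\geq r+2$, then $N_{k,r,d}(\e)\geq\e^{-c\log(1/\e)}$, where $c>0$ is an absolute constant.
\item $P_{3,1,d}(\e)\leq\e^{-O_d(\log(1/\e))}$.
\end{enumerate}
In particular, $N_{k,r,d}$ is polynomially bounded if and only if $k=r+1$, and both $N_{3,1,d}(\e)$ and $P_{3,1,d}(\e)$ equal $2^{\Theta_d(\log^2(1/\e))}$.
\end{theorem}

In \cite[Theorem 1.1]{CT}, the conclusion is that $E$ is close to a union of boundedly many $r$-cylinders. Part (1) makes that bound polynomial when $k=r+1$. For instance, a $3$-graph of bounded $\VC_2$-dimension is $\e$-close to the union of the triangle sets of $\e^{-O(1)}$ tripartite graphs. Part (2) counts errors with multiplicity, as in Definition \ref{def:cover}. It applies to all partitions, but we do not claim it for unions in which a tuple misclassified by many cylinders is counted only once.

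The proof of (1) is a short argument about a failed embedding, in the spirit of Erd\H{o}s and Hajnal \cite{EH}. The proof of (3) is a weighted, approximate relative of the communication protocols of Yannakakis \cite{Ya} and Nisan--Wigderson \cite{NW}. The main work is in (2), which starts from a family of disjoint rectangles whose complement is hard to cover. Such families were found in work on the clique versus independent set problem by G\"o\"os \cite{Go}, by Balodis, Ben-David, G\"o\"os, Jain and Kothari \cite{BBGJK}, and in optimal form by Pabbaraju \cite{Pa}. Our device for enforcing disjointness belongs to this line of constructions, and our entropy argument follows the method of Razborov \cite{Ra}. The additional difficulties here are that the family must be hard on average under the uniform measure, and that it must be placed inside a hypergraph all of whose slices are simple.

We do not know whether the covers in (1) can be made disjoint. Nor do we know whether (2) is sharp beyond the case $(k,r)=(3,1)$.

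\begin{problem}
Is $P_{3,2,d}(\e)$ polynomial in $1/\e$? Is $\log P_{k,r,d}(\e)=O(\log^2(1/\e))$ for all $k\geq r+2$?
\end{problem}

\section{Preliminaries}

Subsection \ref{ss:vc} contains the tools for Theorem \ref{thm:main}(3). Subsections \ref{ss:pairs} and \ref{ss:other} contain those for Theorem \ref{thm:main}(2).

\subsection{Notation}
Logarithms and the entropy $H$ are taken in base $2$. On any finite set, $\mu$ is the uniform probability measure, $\mu(A\mid B)=|A\cap B|/|B|$, and $\E$ is the uniform average unless another distribution is named. The \emph{distance} between two sets is the measure of their symmetric difference. An \emph{atom} of a sequence of sets is an intersection obtained by choosing, for each set, either the set or its complement.

\subsection{VC-dimension and Haussler's packing lemma}\label{ss:vc}
We use Haussler's packing lemma \cite{Ha}, and the $\e$-net theorem \cite{HW} applied to symmetric differences.

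\begin{theorem}\label{thm:vc}
Let $0<\delta<1/2$, and let $\calF$ be a family of subsets of a finite set $Y$ with VC-dimension at most $d$.
\begin{enumerate}
\item There are $O_d(\delta^{-d})$ subsets of $Y$ such that each member of $\calF$ is within distance $\delta$ of one of them.
\item There is $m=m(d,\delta)=O_d(\delta^{-2})$ such that, with probability at least $1-\delta$, a sample of $m$ independent uniform points of $Y$ meets $F\triangle F'$ for all $F,F'\in\calF$ at distance more than $\delta$.
\end{enumerate}
\end{theorem}

Given $0<\beta<1/2$, say that a nonempty set $T$ \emph{$\beta$-settles} a set $g$ if $\mu(g\mid T)\leq\beta$ or $\mu(g\mid T)\geq1-\beta$.

\begin{lemma}\label{lem:settle}
Let $g_1,\dots,g_m\subseteq Y$ carry nonnegative weights. Suppose every sequence of $d+1$ of these sets, with repetitions allowed, has an atom of measure less than $\beta^{d+1}$. Then some atom $T$ of at most $d$ of the sets has $\mu(T)\geq\beta^d$ and $\beta$-settles sets carrying at least a $2^{-d-1}$ fraction of the total weight.
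\end{lemma}

\begin{proof}
We may assume the weights sum to $1$. Sample $j_1,\dots,j_{d+1}$ independently according to the weights. Choose an atom of measure less than $\beta^{d+1}$, and let $Y=T_0\supseteq T_1\supseteq\dots\supseteq T_{d+1}$ be its partial intersections. If $t$ is least with $\mu(T_t)<\beta\mu(T_{t-1})$, then $\mu(T_{t-1})\geq\beta^d$ and $T_{t-1}$ $\beta$-settles $g_{j_t}$.

There are fewer than $2^{d+1}$ possibilities for $t$ together with the first $t-1$ choices of set or complement. So for one fixed possibility, the resulting set $T_{t-1}$ has both properties with probability at least $2^{-d-1}$. Now fix $j_1,\dots,j_{t-1}$ to maximize this probability.
\end{proof}

\subsection{Strong and weak pairs}\label{ss:pairs}
Set $\eta=1/4000$, and fix a power of two $t_0$ such that
$$
\sum_{t\in\{t_0,2t_0,4t_0,\dots\}}\frac{3\log t+1}{t}\leq\eta.
$$
Let $w$ be a sufficiently large power of two. A \emph{block} is a dyadic interval $B\subseteq[w]$ of length at least $t_0$. Its left and right halves are $B^-$ and $B^+$, and we set $s_B=3\log|B|$. Then $s_B\leq|B|/2$ and
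\begin{equation}\label{eq:blocks}
\sum_B(s_B+1)\leq\eta w.
\end{equation}

A \emph{word} $u$ consists of a vector in $\F_2^w$ together with a \emph{mask} $m_B(u)\in\F_2^{s_B}$ for each block $B$. Let $\calW$ be the set of words, so $|\calW|\leq2^{2w}$. For words $u,v$, regard the restrictions $u|_{B^-}$ and $v|_{B^+}$ of their vectors as elements of the field of order $2^{|B|/2}$, using a fixed basis. Let $\pi_B(u,v)\in\F_2^{s_B}$ consist of the first $s_B$ coordinates of their product.

\begin{definition}
A block $B$ is \emph{lit} for $(u,v)$ if $\pi_B(u,v)=m_B(u)$. Let $S(u,v)$ be the set of $j\in[w]$ such that every block containing $j$ is lit. The pair $(u,v)$ is \emph{strong} if $|S(u,v)|\geq w/2$.
\end{definition}

Because of the masks, for a uniformly random pair the blocks are lit independently, and $B$ is lit with probability $|B|^{-3}$. Our first lemma says that no large rectangle avoids the strong pairs.

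\begin{lemma}\label{lem:strong}
If $A,A'\subseteq\calW$ have measure at least $2^{-w/10}$, then $A\times A'$ contains a strong pair.
\end{lemma}

\begin{proof}
For $\lambda\in\F_2^{s_B}$, let $\chi_{B,\lambda}(u,v)=(-1)^{\langle\lambda,\pi_B(u,v)+m_B(u)\rangle}$. Then $G_B=\sum_\lambda\chi_{B,\lambda}$ vanishes unless $B$ is lit, and $1-G_B=-\sum_{\lambda\neq0}\chi_{B,\lambda}$. Summing over all sets $\calS$ of blocks, we have
$$
1=\sum_{\calS}\prod_{B\in\calS}(1-G_B)\prod_{B\notin\calS}G_B.
$$
At a pair which is not strong, every term with $|\bigcup\calS|\leq w/2$ vanishes. By \eqref{eq:blocks}, the other terms expand into at most $2^{\eta w}$ functions $\chi=\pm\prod_B\chi_{B,\lambda_B}$, in each of which the blocks with $\lambda_B\neq0$ cover more than $w/2$ positions.

Such a $\chi$ is a sign depending only on $u$ times $(-1)^{u^{\top}Mv}$, for a $w\times w$ matrix $M$ over $\F_2$. This matrix is block diagonal with respect to the maximal blocks $B$ having $\lambda_B\neq0$. For each of these, smaller blocks contribute nothing to the submatrix on $B^-\times B^+$. That submatrix is nonsingular, since a nonzero linear functional of a product in a field is a nondegenerate bilinear form. Hence $M$ has rank at least $w/4$. Orthogonality of characters now gives
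$$
|\E\,1_A(u)1_{A'}(v)\chi(u,v)|\leq2^{-w/8}\sqrt{\mu(A)\mu(A')}.
$$
If $A\times A'$ had no strong pair, we would get $\sqrt{\mu(A)\mu(A')}\leq2^{\eta w-w/8}<2^{-w/10}$.
\end{proof}

We will compare two strong pairs by asking whose set $S(u,v)$ begins first in a given order. For a linear order $<_c$ on $[w]$ and a nonempty set $S$, let $I_c(S)$ be the initial segment ending at, and including, the first element of $S$.

\begin{lemma}\label{lem:orders}
There are linear orders $<_c$ on $[w]$, for $c\in\Z_w$, such that $\sum_c|I_c(S)|\leq5w$ whenever $|S|\geq w/2$.
\end{lemma}

\begin{proof}
Choose the orders independently and uniformly. For fixed $S$, we have $\Pr[|I_c(S)|>t]\leq2^{-t}$, so $\E(3/2)^{|I_c(S)|}\leq3$. The sum therefore exceeds $5w$ with probability at most $3^w(2/3)^{5w}<2^{-w}$. Take a union bound over $S$.
\end{proof}

Fix such orders. For a pair of words and $c\in\Z_w$, let
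$$
M_c(u,v)=\max_I\Big(\sum_{B\text{ lit},\ B\cap I\neq\emptyset}|B|-|I|\Big),
$$
where $I$ ranges over the initial segments of $<_c$, including the empty one.

\begin{definition}
The pair $(u,v)$ is \emph{weak} if the block $[w]$ is not lit and $\sum_cM_c(u,v)\leq4w$.
\end{definition}

A weak pair has $S(u,v)=\emptyset$. The next lemma says that short initial segments can be shown to miss $S(u,v)$ by inspecting few bits.

\begin{lemma}\label{lem:weak}
At least half of all pairs are weak. If $(u,v)$ is weak, then any initial segment $I$ of $<_c$ is covered by unlit blocks, each meeting $I$, of total length at most $(t_0+2)|I|+2M_c(u,v)$.
\end{lemma}

\begin{proof}
Kingman's inequality \cite{Ki} states that a random walk started at $0$, with i.i.d.\ increments of mean $-m<0$ and variance $\sigma^2$, has expected supremum at most $\sigma^2/(2m)$. Take $(u,v)$ at random and let $I$ grow one element at a time. The increments of the quantity defining $M_c$ are independent, since they involve disjoint sets of blocks. Each is stochastically dominated by $\sum_tt\xi_t-1$, where $t$ ranges over block lengths and the $\xi_t$ are independent Bernoulli variables of mean $t^{-3}$. This variable has mean at most $-1/2$ and variance at most $1$, so $\E M_c\leq1$. By Markov's inequality, a pair is weak with probability at least $1-1/4-w^{-3}\geq1/2$.

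For the second statement, take the smallest unlit block containing $j$, for each $j\in I$. Those of length $t_0$ contribute at most $t_0|I|$. Each of the others has a lit half meeting $I$, so together they contribute at most $2(|I|+M_c(u,v))$.
\end{proof}

\subsection{Other preliminaries}\label{ss:other}
The following estimate for points and lines is standard. We include its proof.

\begin{lemma}\label{lem:mixing}
Let $Q$ be prime and $\tau\in\F_Q\setminus\{0\}$. For $p,q\in\F_Q^2$, let $J(p,q)=Q$ if $\langle p,q\rangle=\tau$, and $J(p,q)=0$ otherwise. Then $\E J\leq1$, and $|\E f(p)g(q)(J(p,q)-1)|\leq Q^{-1/2}$ for all $f,g:\F_Q^2\to[0,1]$.
\end{lemma}

\begin{proof}
We have $\E_pJ(p,q)=1$ for $q\neq0$, and $J(p,0)=0$. It follows that $\E_p(J(p,q)-1)(J(p,q')-1)$ is at most $Q$ when $q=q'$, and is $0$ or $-1$ otherwise. Hence $\E_p(\E_qg(q)(J(p,q)-1))^2\leq1/Q$. Apply the Cauchy--Schwarz inequality.
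\end{proof}

Finally, the appendix uses the weak regularity lemma of Frieze and Kannan \cite{FK}.

\begin{theorem}\label{thm:FK}
For every $\zeta>0$ there is $T$ with the following property. For every finite $X$ and $G\subseteq X^3$, there are three partitions of $X$, each with at most $T$ parts, such that the function $G'$ obtained by averaging $1_G$ over products of parts satisfies
$$
|\E(1_G-G')(x)\alpha_1(x_1)\alpha_2(x_2)\alpha_3(x_3)|\leq\zeta\quad\text{for all }\alpha_1,\alpha_2,\alpha_3:X\to[0,1].
$$
\end{theorem}

\section{Proof of Main Theorem}

The three parts of Theorem \ref{thm:main} are proved independently. Part (1) is in Subsection \ref{ss:poly}, part (2) in Subsections \ref{ss:construction}--\ref{ss:lower}, and part (3) in Subsection \ref{ss:upper}.

\subsection{The polynomial bound}\label{ss:poly}
Here is an explicit form of Theorem \ref{thm:main}(1).

\begin{theorem}
Let $s=(d+1)^r2^{(d+1)^r}$ and $0<\e<1$. Every $(r+1)$-graph $E$ with $\VC_r(E)\leq d$ has an $\e$-homogeneous cover by at most $2(2/\e)^{2s}$ many $r$-cylinders.
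\end{theorem}

\begin{proof}
Put $\gamma=\e/2$. We claim that for every $U\subseteq E$ with $\mu(U)\geq\gamma$, there is an $r$-cylinder $C$ with
\begin{equation}\label{eq:one}
\mu(C\cap U)\geq\gamma^{2s}/2\qquad\text{and}\qquad\mu(C\setminus E)\leq2\gamma\,\mu(C\cap U).
\end{equation}
Independently and uniformly, choose $a_{i,j}\in V_i$ for $i\in[r]$ and $j\in[d+1]$, and $b_S\in V_{r+1}$ for $S\subseteq[d+1]^r$. These give $s$ tuples $(a_{1,j_1},\dots,a_{r,j_r},b_S)$. List those with $(j_1,\dots,j_r)\notin S$ as $e_1,\dots,e_t$. Let $p_i$ be the probability that $e_1,\dots,e_i$ lie outside $E$ and all the other tuples lie in $U$. Jensen's inequality, applied in each coordinate in turn, gives $p_0\geq\gamma^s$. Since $\VC_r(E)\leq d$, we have $p_t=0$. So there is a least $i$ with $p_i<\gamma p_{i-1}$, and for it $p_{i-1}\geq\gamma^{2s}$.

Condition on all the random vertices except the $r+1$ used in $e_i$. Every other tuple uses at most $r$ of these. Hence the requirements on the other tuples define an $r$-cylinder $C$ of values for $e_i$. Averaging over the conditioned vertices,
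$$
\E\Big[\mu(C\cap U)-\frac{\mu(C\setminus E)}{2\gamma}\Big]=p_{i-1}-\frac{p_i}{2\gamma}\geq\frac{\gamma^{2s}}{2},
$$
so some $C$ satisfies \eqref{eq:one}.

Apply the claim repeatedly, with $U$ the uncovered part of $E$, until $\mu(U)<\gamma$. The sets $C\cap U$ so obtained are disjoint. We therefore use at most $2\gamma^{-2s}\mu(E)$ cylinders, and $\sum_C\mu(C\setminus E)\leq2\gamma\mu(E)$. Do the same for the complement of $E$, which has the same $\VC_r$-dimension, and combine the two families.
\end{proof}

\subsection{The construction}\label{ss:construction}
We first describe the strategy for the lower bound. A triple of vertices will be an array with $w$ rows, each row containing three pairs of words. Each edge has a row of strong pairs, together with a certificate of $O(w)$ bits. Any two vertices of the edge determine this certificate, and for that reason the slices are simple. On the other hand, a box which is to separate the all-weak arrays from the edges has to rule out strong pairs in many rows, and by Lemma \ref{lem:strong} this costs $\Omega(w)$ bits per row.

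Indices $i\in[3]$ are taken modulo $3$. Let $Q$ be a prime to be chosen shortly, and set
$$
\Omega=\calW\times\calW\times\F_Q^2\times\F_Q^2,\qquad V=\Omega^{\Z_w}.
$$
For $x=(x_1,x_2,x_3)\in V^3$ and $a\in\Z_w$, write $x_i(a)=(u_i^a,v_i^a,p_i^a,q_i^a)$. \emph{Row $a$} of $x$ is $(x_1(a),x_2(a),x_3(a))$, and its \emph{$i$th pair} is $(u_i^a,v_{i+1}^a)$. A row is \emph{weak} if its three pairs are weak. Let $\nu$ be the uniform distribution on those $x$ whose rows are all weak, and let $h$ be its density with respect to $\mu$. By Lemma \ref{lem:weak}, $0\leq h\leq8^w$.

Set $C_0=15(t_0+2)+240$. A \emph{certificate} $\tau$ specifies the following data.
\begin{enumerate}
\item[(a)] A row $a=a(\tau)$, and three strong pairs as the values of its pairs. Let $S_1,S_2,S_3$ be their sets $S(u,v)$.
\item[(b)] For each $i$ and each $b\neq a$, a family of blocks which covers $I_{a+b}(S_i)$ and whose members all meet $I_{a+b}(S_i)$. The total length of all these blocks, over all $i$ and $b$, is at most $C_0w$.
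\item[(c)] For each block $B$ in the family for $(i,b)$, values of $u_i^b|_B$, $v_{i+1}^b|_B$ and $m_B(u_i^b)$ for which $B$ is not lit.
\end{enumerate}
The points $x$ taking the specified values form a box $A_1^\tau\times A_2^\tau\times A_3^\tau$, possibly empty.

The set $\calT$ of certificates does not depend on $Q$, and $|\calT|=2^{O(w)}$. This is clear for the data in (a) and (c). For (b), Lemma \ref{lem:orders} shows there are at most $15w$ triples $(i,b,j)$ with $j\in I_{a+b}(S_i)$. Since $\prod_{B\ni j}(1+2^{-|B|})\leq2$, the sum of $2^{-\text{total length}}$ over all choices in (b) is at most $2^{15w}$. So there are at most $2^{(15+C_0)w}$ choices.

Choose $Q$ with $(2^w|\calT|)^2\leq Q\leq2(2^w|\calT|)^2$, and identify $\calT$ with a subset of $\F_Q\setminus\{0\}$. Note that $|\Omega|=2^{O(w)}$. Say that $(x_i,x_{i+1})$ \emph{accepts} $\tau$ if
$$
x_i\in A_i^\tau,\qquad x_{i+1}\in A_{i+1}^\tau,\qquad\text{and}\qquad\langle p_i^{a(\tau)},q_{i+1}^{a(\tau)}\rangle=\tau.
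$$
Let $E\subseteq V^3$ consist of those $x$ for which some $\tau$ is accepted by all of $(x_1,x_2)$, $(x_2,x_3)$ and $(x_3,x_1)$. Weak pairs are not strong, so $h$ vanishes on $E$.

\begin{lemma}\label{lem:slices}
No bipartite graph obtained from $E$ by fixing one coordinate has
$$
M_*=\begin{pmatrix}1&1&0\\1&1&1\\0&1&0\end{pmatrix}
$$
as a submatrix of its adjacency matrix, with rows and columns in any order. Consequently $\VC_1(E)\leq2$.
\end{lemma}

\begin{proof}
We first show that $(x_i,x_{i+1})$ accepts at most one certificate. Suppose it accepts $\tau$ and $\tau'$, with rows $a$ and $a'$. If $a=a'$, the inner product condition gives $\tau=\tau'$. Otherwise, let $S$ and $S'$ be the sets $S(u,v)$ for the $i$th pairs of rows $a$ and $a'$. Let $j$ be the first element of $S\cup S'$ in the order $<_{a+a'}$, and assume by symmetry that $j\in S'$. Then $j\in I_{a+a'}(S)$, so $\tau$ puts $j$ in a block which is unlit for the $i$th pair of row $a'$. This contradicts $j\in S'$.

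Now fix $x_3$, the other cases being symmetric. If $(x_3,x_1)$ accepts $\tau$, give $x_1$ the type $(\tau,p_1^{a(\tau)})$. If $(x_2,x_3)$ accepts $\tau$, give $x_2$ the type $(\tau,q_2^{a(\tau)})$. Vertices with no type are isolated. Vertices of types $(\tau,p)$ and $(\tau',q)$ are adjacent exactly when $\tau=\tau'=\langle p,q\rangle$.

In a copy of $M_*$, the first two rows have different types, and so do the first two columns. This gives $p\neq p'$ and $q\neq q'$ with all four inner products equal to the same $\tau\neq0$. That is impossible, as two distinct lines meet in at most one point. Finally, if three vertices were shattered, then every $3\times3$ matrix would occur.
\end{proof}

\subsection{Boxes cannot separate $\nu$ from the edges}\label{ss:boxes}
Set $\theta=2^{-\eta w^2}$. The following inequality is the main step in the lower bound.

\begin{proposition}\label{prop:boxes}
There is $K=2^{O(w)}$ such that, for all $\alpha_1,\alpha_2,\alpha_3:V\to[0,1]$, the function $\alpha(x)=\alpha_1(x_1)\alpha_2(x_2)\alpha_3(x_3)$ satisfies
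$$
\E[h\alpha]\leq K\,\E[1_E\alpha]+\theta.
$$
\end{proposition}

\begin{proof}
Let $Z=\E[h\alpha]$, and assume $Z\geq\theta$. Let $\rho$ be the distribution on $V^3$ with density $h\alpha/Z\leq2^{3w+\eta w^2}$.

\emph{Step 1: isolating one row.} Independently of $x$, choose $a\in\Z_w$ and $(\sigma_b)_b\in[3]^{\Z_w}$ uniformly at random. Call $x_{\sigma_b}(b)$ the \emph{hidden entry} of row $b$. Let $D_b$ record $\sigma_b$, the other two entries of row $b$, and which blocks are lit for each of the three pairs of row $b$. Put $D=(a,(D_b)_{b\neq a})$, and let $\xi=(\xi_1,\xi_2,\xi_3)$ be row $a$. We write $\xi_{-i}$ for the two entries of $\xi$ other than $\xi_i$.

Under $\nu$, and given $D$, the hidden entries of the rows $b\neq a$ are independent of one another and of $\xi$. For $y\in\Omega$, let $\beta_i(y)$ be the average of $\alpha_i(x_i)$ when $x_i(a)$ is set to $y$ and the other rows follow $\nu$ given $D$. Define $\beta_i^\tau(y)$ in the same way from $\alpha_i1_{A_i^\tau}$. Each hidden entry belongs to only one of $x_1,x_2,x_3$. Hence, for weak $\xi$,
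\begin{equation}\label{eq:law}
\rho(\xi\mid D)=\frac{\prod_i\beta_i(\xi_i)}{Z_D},\qquad\text{where }Z_D=\sum_{\xi'\text{ weak}}\prod_i\beta_i(\xi'_i).
\end{equation}
Also, the $\nu$-average of $\alpha$ given $D$ is at most $Z_D$, so
\begin{equation}\label{eq:D}
Z\rho(D)\leq Z_D\,\nu(D).
\end{equation}

\emph{Step 2: this row is nearly free.} We now work under $\rho$. By \eqref{eq:blocks}, recording the lit blocks takes at most $3\eta w$ bits per row. So the joint entropy of the $w$ hidden entries, given all the $D_b$, is at least
$$
w\log|\Omega|-(3w+\eta w^2)-3\eta w^2\geq w(\log|\Omega|-5\eta w).
$$
Apply subadditivity of entropy, and drop the lit blocks of row $a$ from the conditioning. Since $\sigma_a$ is independent of $(x,D)$, we obtain
$$
\sum_iH(\xi_i\mid D,\xi_{-i})\geq3\log|\Omega|-15\eta w.
$$
Let $U_i\subseteq\Omega$ be the set of values which $\xi_i$ takes with probability at least $|\Omega|^{-2}$, given $D$ and $\xi_{-i}$. The other values have total probability at most $|\Omega|^{-1}$, so this conditional distribution has entropy at most $\log|U_i|+2$. Thus $\sum_i\log(1/\mu(U_i))$ has expectation at most $17\eta w$.

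Each of the following events has probability at least $9/10$.
\begin{enumerate}
\item[(i)] $\mu(U_i)\geq2^{-w/20}$ for all $i$.
\item[(ii)] $\rho(\xi\mid D)\geq1/(10|\Omega|^3)$.
\item[(iii)] $\sum_i\sum_{b\neq a}M_{a+b}(u_i^b,v_{i+1}^b)\leq120w$.
\end{enumerate}
For (i), this follows from Markov's inequality and $170\eta\leq1/20$. For (ii), it follows by summing over the values of $\xi$. For (iii), note that when all rows are weak, the average of the left side over $a$ is at most $12w$. Event (iii) depends only on $D$.

Call $D$ \emph{good} if (i)--(iii) hold for some $\xi$. The good values have $\rho$-probability at least $1/2$. Fix a good $D$ and such a $\xi$. By \eqref{eq:law}, $\beta_i(y)\geq|\Omega|^{-2}\beta_i(\xi_i)$ for all $y\in U_i$. Together with (ii), this gives
\begin{equation}\label{eq:heavy}
\prod_i\beta_i(y_i)\geq\frac{Z_D}{10|\Omega|^9}\qquad\text{for all }(y_1,y_2,y_3)\in U_1\times U_2\times U_3.
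\end{equation}

\emph{Step 3: turning the row into an edge.} We choose new entries $y_i=(u_i,v_i,p_i,q_i)\in U_i$, beginning with the words. If a subset of a product has measure $\gamma$, then at least a $\gamma/2$ fraction of the values of any one coordinate have fibers of measure at least $\gamma/2$. Using this and Lemma \ref{lem:strong}, choose strong pairs $(u_1,v_2)$, $(u_2,v_3)$ and $(u_3,v_1)$ in turn, passing to such fibers each time. Each $U_i$ is cut twice, so all the sets involved have measure at least $2^{-w/20}/4\geq2^{-w/10}$. In particular, this holds for the final fibers $U_i'=\{(p_i,q_i):y_i\in U_i\}$.

Put these words in row $a$, and fill the other rows in any way consistent with $D$. By Lemmas \ref{lem:orders} and \ref{lem:weak} and by (iii), the segments $I_{a+b}(S(u_i,v_{i+1}))$ are covered by unlit blocks of total length at most $15(t_0+2)w+240w=C_0w$. So the resulting point lies in the box of some certificate with row $a$. Averaging over the hidden entries, we get
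$$
\prod_i\beta_i(y_i)\leq\sum_{\tau:\,a(\tau)=a}\ \prod_i\beta_i^\tau(y_i).
$$
Define $\gamma_i^\tau(p_i,q_i)\in[0,1]$ to be $\beta_i^\tau(y_i)/\beta_i(y_i)$ on $U_i'$, and $0$ elsewhere. Then some $\tau$ with $a(\tau)=a$ satisfies
$$
\E\prod_i\gamma_i^\tau(p_i,q_i)\geq\frac{2^{-3w/10}}{|\calT|}\geq4Q^{-1/2}.
$$
Let $J$ be as in Lemma \ref{lem:mixing} for this $\tau$. The three factors $J(p_i,q_{i+1})$ involve disjoint variables. By that lemma, inserting them into the average one at a time changes it by at most $Q^{-1/2}$ each time. Their product has mean at most $1$. Hence there is a choice of the $p_i$ and $q_i$ with $\langle p_i,q_{i+1}\rangle=\tau$ for all $i$, and with $\prod_i\gamma_i^\tau(p_i,q_i)\geq Q^{-1/2}$. For this choice, \eqref{eq:heavy} and $|\Omega|\geq Q^4$ give
\begin{equation}\label{eq:planted}
\prod_i\beta_i^\tau(y_i)\geq|\Omega|^{-10}Z_D.
\end{equation}
Every point of $A_1^\tau\times A_2^\tau\times A_3^\tau$ whose row $a$ equals $(y_1,y_2,y_3)$ lies in $E$.

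To finish, sample $x$ from $\nu$ and then replace row $a$ by a uniform element of $\Omega^3$. The resulting distribution has density at most $8^w$. Given a good $D$, the average of $1_E\alpha$ under it is at least $|\Omega|^{-13}Z_D$, by \eqref{eq:planted}. Using \eqref{eq:D},
$$
8^w\,\E[1_E\alpha]\geq|\Omega|^{-13}\sum_{D\text{ good}}\nu(D)Z_D\geq|\Omega|^{-13}Z/2.
$$
So we may take $K=2\cdot8^w|\Omega|^{13}$.
\end{proof}

\subsection{The lower bound}\label{ss:lower}
To pass from $r=1$ to general $r$, we add $r-1$ coordinates which select a random relabeling of $E$. This gives the following statement, which is proved in Appendix \ref{app}.

\begin{proposition}\label{prop:lift}
For every $r\geq1$, there are an $(r+2)$-graph $E^*$ with $\VC_r(E^*)\leq2$ and a function $0\leq h^*\leq8^w$ of mean $1$, vanishing on $E^*$, such that every $r$-cylinder $C$ satisfies
$$
\E[h^*1_C]\leq K\mu(C\cap E^*)+3\theta.
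$$
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Adding coordinates with a single vertex creates no new $r$-cylinders and keeps the $\VC_r$-dimension at most $2$. So we may assume $k=r+2$. Since $K=2^{O(w)}$, there is a power of two $w=\Omega(\log(1/\e))$ with $(2\cdot8^w+K)\e\leq1/2$.

Let $\calC$ be an $\e$-homogeneous cover for $E^*$, and let $\calC_0$ consist of those $C\in\calC$ with $\mu(C\cap E^*)\leq\mu(C\setminus E^*)$. The non-edges outside $\bigcup\calC_0$ have measure at most $2\e$. Therefore
$$
1-2\cdot8^w\e\leq\sum_{C\in\calC_0}\E[h^*1_C]\leq K\e+3\theta|\calC|.
$$
Thus $|\calC|\geq2^{\eta w^2}/6=2^{\Omega(\log^2(1/\e))}$.
\end{proof}

The parts in this example can be made equal and arbitrarily large by blowing up the vertices. Indeed, restricting to one random copy of each vertex shows that an $\e$-homogeneous cover of a blow-up yields a $2\e$-homogeneous cover of the original.

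\subsection{The matching upper bound}\label{ss:upper}
The plan is to sample a few slices, and to partition $X\times Y$ into rectangles on which all the sampled slices depend essentially on $x$ alone. The common refinement of partitions for the separate slices would have exponential size. Instead we refine in $O(\log(1/\e))$ rounds, each with polynomially many outcomes.

\begin{proof}[Proof of Theorem \ref{thm:main}(3)]
Let $f$ be the indicator function of $E\subseteq X\times Y\times Z$, where $\VC_1(E)\leq d$. Implied constants may depend on $d$. It suffices to find an $O(\e)$-homogeneous partition of the required size.

By Theorem \ref{thm:vc}(2) and averaging, there are $z_1,\dots,z_m\in Z$, with $m=O(\e^{-2})$, such that $\lambda(x,y)=(f(x,y,z_j))_{j\in[m]}$ has the following property. For all $x$ outside a set of measure at most $\e$,
\begin{equation}\label{eq:net}
\lambda(x,y)=\lambda(x,y')\quad\Longrightarrow\quad\mu\{z:f(x,y,z)\neq f(x,y',z)\}\leq\e.
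\end{equation}

\begin{claim}\label{cl:rect}
There is a partition of $X\times Y$ into $2^{O(\log^2(1/\e))}$ rectangles $R$, with functions $\lambda_R:X\to\{0,1\}^m$, such that $\lambda(x,y)=\lambda_R(x)$ for all but an $O(\e)$ fraction of the pairs $(x,y)$. Here $R$ is the rectangle containing $(x,y)$.
\end{claim}

\begin{proof}
Put $c=2^{-d-1}$, $\beta=\e^2/m$ and $\gamma=\beta^{d+1}/2$. Let $F_j(x)=\{y:f(x,y,z_j)=1\}$. For each $j$, Theorem \ref{thm:vc}(1) partitions $X$ into $\e^{-O(1)}$ classes, with a subset of $Y$ for each class which is within distance $\e^2\gamma/m$ of $F_j(x)$ for every $x$ in the class. Call such a class an \emph{item}. Item $i$ consists of an index $j(i)$, a class $A_i\subseteq X$ and a set $g_i\subseteq Y$. There are $n=\e^{-O(1)}$ items, and each $x$ belongs to exactly $m$ of them. Let
$$
B_x=\bigcup_{i:\,x\in A_i}F_{j(i)}(x)\triangle g_i,\qquad\text{so that }\mu(B_x)\leq\e^2\gamma.
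$$
The slice at $x$ has VC-dimension at most $d$, so any $d+1$ of the sets $F_j(x)$ have an empty atom. Hence any $d+1$ of the sets $g_i$ with $x\in A_i$ have an atom contained in $B_x$.

A \emph{state} is a nonempty rectangle $X'\times Y'$, a set of \emph{active} items, and a recorded bit for each inactive item. Put $\pi_i=\mu(A_i\mid X')$, and define the \emph{potential} of the state by
$$
\Phi=\sum_{i\text{ active}}\sqrt{\pi_i}.
$$
We start from $X\times Y$ with all items active, so $\Phi\leq n$. In each round, every state is divided as follows. Some rectangles are \emph{abandoned}; these are not divided again, and have potential $0$.

\emph{Dividing $Y'$.} Set $Y''=Y'$. Suppose $\mu(Y''\mid Y')\geq\e^2$, and some $T\subseteq Y''$ with $\mu(T\mid Y'')\geq\beta^d$ $\beta$-settles active items contributing at least $c\Phi/4$ to $\Phi$. Then create a state on $X'\times T$ in which these items are inactive, recording the majority value of $1_{g_i}$ on $T$ for each. Remove $T$ from $Y''$ and repeat. This creates at most $\e^{-2}\beta^{-d}$ states, each of potential at most $(1-c/4)\Phi$. If the process ends with $\mu(Y''\mid Y')<\e^2$, abandon $X'\times Y''$.

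\emph{Dividing $X'$.} Otherwise, the process ended because no suitable $T$ exists. Abandon $\{x\in X':\mu(B_x\mid Y'')>\gamma\}\times Y''$. For each remaining $x$, apply Lemma \ref{lem:settle} inside $Y''$ to the sets $g_i$ with $x\in A_i$, giving weight $1/\sqrt{\pi_i}$ to active items and weight $0$ to the rest. This yields a set $T(x)\subseteq Y''$, for which there are at most $(2n+1)^d$ possibilities. For each class $\Lambda$ of vertices with the same $T(x)$, create a state on $\Lambda\times Y''$ with the same active items and recorded bits.

We estimate the potential $\Phi_\Lambda$ of this state. Let $\calS$ be the set of active items which are $\beta$-settled by the common value of $T(x)$ on $\Lambda$. Put $m_i=\mu(A_i\mid\Lambda)/\sqrt{\pi_i}$, with $m_i=0$ if $\pi_i=0$, and let $M_\Lambda$ be the sum of the $m_i$ over active items. Then
$$
\sum_{i\in\calS}\sqrt{\pi_i}\leq\frac c4\Phi\qquad\text{and}\qquad\sum_{i\in\calS}m_i\geq cM_\Lambda.
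$$
The first inequality holds because the division of $Y'$ has ended. The second is the conclusion of Lemma \ref{lem:settle}, averaged over $x\in\Lambda$. For $0\leq a\leq c/4$ and $c\leq b\leq1$, we have
$$
\sqrt{ab}+\sqrt{(1-a)(1-b)}\leq1-\tfrac12(\sqrt b-\sqrt a)^2\leq1-c/8.
$$
So the Cauchy--Schwarz inequality, applied separately to $\calS$ and to the other active items, gives
$$
\Phi_\Lambda=\sum_{i\text{ active}}\big(\sqrt{\pi_i}\,m_i\big)^{1/2}\leq(1-c/8)\sqrt{\Phi M_\Lambda}.
$$
Since $\sum_\Lambda\mu(\Lambda\mid X')M_\Lambda\leq\Phi$, it follows that $\sum_\Lambda\mu(\Lambda\mid X')\Phi_\Lambda\leq(1-c/8)\Phi$.

Thus each round multiplies the expected potential at a random point $(x,y)$ by at most $1-c/8$. After $O(\log(1/\e))$ rounds this expectation is at most $\e$, and we stop. Each round multiplies the number of rectangles by $\e^{-O(1)}$, so there are $2^{O(\log^2(1/\e))}$ in all.

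It remains to bound the exceptional pairs $(x,y)$.
\begin{itemize}
\item Since $\pi_i\leq\sqrt{\pi_i}$, the probability that $(x,y)$ ends in a state where $x$ belongs to an active item is at most $\e$.
\item The pairs abandoned when dividing $Y'$ have measure at most $\e^2$ per round.
\item The pairs abandoned when dividing $X'$ have total measure at most $\e^2$, because $\mu(B_x)\leq\e^2\gamma$ for all $x$.
\item In each round, the probability of recording a bit different from $1_{g_i}(y)$, for some $i$ with $x\in A_i$, is at most $m\beta=\e^2$.
\item The probability that $y\in B_x$ is at most $\e^2$.
\end{itemize}
These contributions sum to $O(\e)$. For every other pair, $\lambda(x,y)$ is the vector of bits recorded for the items of $x$. This depends only on $x$ and the final rectangle.
\end{proof}

Sample $(x,y,z)$ uniformly, let $R=X_R\times Y_R$ be the rectangle containing $(x,y)$, and sample $y'$ uniformly from $Y_R$. Then $(x,y')$ is also uniform. By Claim \ref{cl:rect} and \eqref{eq:net}, $f(x,y,z)\neq f(x,y',z)$ with probability $O(\e)$. So we can fix $y_R\in Y_R$ for each $R$ such that $f(x,y,z)\neq f(x,y_R,z)$ with probability $O(\e)$.

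Finally, apply Theorem \ref{thm:vc}(1) to the slice at $y_R$. It partitions $X_R$ into $O(\e^{-d})$ classes $A$, with sets $g_A\subseteq Z$ such that $\{z:f(x,y_R,z)=1\}$ is within distance $\e$ of $g_A$ for all $x\in A$. The boxes $A\times Y_R\times g_A$ and $A\times Y_R\times(Z\setminus g_A)$ form the required partition.
\end{proof}

\appendix

\section{Proof of Proposition \ref{prop:lift}}\label{app}

For $r=1$, take $E^*=E$ and $h^*=h$, and apply Lemma \ref{lem:slices} and Proposition \ref{prop:boxes}. Assume from now on that $r\geq2$.

Let $X$ be a set whose size $n$ is a large multiple of $|V|$, and let $m$ be large compared to $n$. For each $\omega\in[m]^{r-1}$ and $i\in[3]$, independently choose a uniformly random map $\varphi_{\omega,i}:X\to V$ with all fibers of equal size. Write $\varphi_\omega:X^3\to V^3$ for the product of these three maps. On $X^3\times[m]^{r-1}$, define
$$
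E^*=\{(x,\omega):\varphi_\omega(x)\in E\},\qquad h^*(x,\omega)=h(\varphi_\omega(x)).
$$
Then $0\leq h^*\leq8^w$, $h^*$ has mean $1$, and $h^*$ vanishes on $E^*$.

After any one coordinate is fixed, at least two of $x_1,x_2,x_3$ remain free. If the resulting $(r+1)$-graph had $\VC_r$-dimension at least $3$, then by fixing all coordinates but these two, we could realize any $3\times3$ matrix. This contradicts Lemma \ref{lem:slices}, so $\VC_r(E^*)\leq2$.

Put $\psi=h-K1_E$. For $G\subseteq X^3$ and a product map $\varphi$ as above, let
$$
\Psi(G,\varphi)=\max_{\alpha_1,\alpha_2,\alpha_3:X\to[0,1]}\E\Big[1_G(x)\psi(\varphi(x))\prod_i\alpha_i(x_i)\Big].
$$
We claim that if $n$ is large, then $\E_\varphi\Psi(G,\varphi)\leq2\theta$ for every $G$. Apply Theorem \ref{thm:FK} to $G$ with a small $\zeta$. The function $\psi\circ\varphi$ is a linear combination of $|V|^3$ indicators of boxes. So replacing $1_G$ by $G'$ changes each average by at most $\zeta|V|^3\|\psi\|_\infty$.

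With probability $1-o(1)$ as $n\to\infty$, uniformly in $G$, every part $P$ of the $i$th partition and every $v\in V$ satisfy
$$
|V|\,\mu(P\cap\varphi_i^{-1}(v))\leq\mu(P)+\zeta/T.
$$
In that case, for each product of parts $P_1\times P_2\times P_3$, the function $v\mapsto|V|\,\E[1_{P_i}\alpha_i1_{\varphi_i^{-1}(v)}]$ takes values in $[0,\mu(P_i)+\zeta/T]$. Proposition \ref{prop:boxes} then gives
$$
\E\Big[\psi(\varphi(x))\prod_i1_{P_i}(x_i)\alpha_i(x_i)\Big]\leq\theta\prod_i(\mu(P_i)+\zeta/T).
$$
Since $0\leq G'\leq1$, summing over the products of parts gives $\Psi(G,\varphi)\leq\theta(1+\zeta)^3+\zeta|V|^3\|\psi\|_\infty$. As $0\leq\Psi\leq\|\psi\|_\infty$ always, the claim follows on taking $\zeta$ small and then $n$ large.

Now consider an $r$-cylinder $C$. A set of $r$ coordinates either omits some coordinate of $\omega$, or consists of all of $\omega$ and a single $x_i$. Hence
$$
1_C(x,\omega)=1_{G_\omega}(x)\prod_i\alpha_{\omega,i}(x_i),
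$$
where the $\alpha_{\omega,i}$ are indicator functions, and $\{(x,\omega):x\in G_\omega\}$ is an intersection of $r-1$ sets, each independent of one coordinate of $\omega$. There are at most $2^{(r-1)n^3m^{r-2}}$ such systems $(G_\omega)_\omega$.

For a fixed system, the variables $\Psi(G_\omega,\varphi_\omega)$ are independent. By Hoeffding's inequality, their average exceeds $3\theta$ with probability at most $\exp(-2\theta^2m^{r-1}/\|\psi\|_\infty^2)$. When $m$ is large, a union bound therefore gives a choice of the maps for which this average is at most $3\theta$ for every system. For this choice, $\E[h^*1_C]-K\mu(C\cap E^*)\leq3\theta$ for every $r$-cylinder $C$. \qed

\end{document}
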